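\documentclass[12pt,twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newenvironment{Proof}{\textbf{Proof.}}{$\qquad\blacksquare$\par}
\DeclareMathOperator{\dist}{dist}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\N}{\mathbb N}
\newcommand{\tpi}{\widetilde\pi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\thispagestyle{empty}

\begin{center}
{\bfseries\large\textsc{A short proof of the reduction theorem\\
for relative Cuntz-Pimsner algebras}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
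\end{center}

\begin{abstract}
Kwa\'sniewski and Lebedev proved that every relative Cuntz-Pimsner algebra
$\OO(J,X)$ comes from a canonical quotient of the $C^*$-correspondence $X$
which embeds into it. We give a short proof of their theorem in full
generality. It rests on one identity: the $n$-th ideal of their reduction
procedure consists of the coefficients that vanish both in $\OO(J,X)$ and on
$X^{\otimes n}$. The Muhly-Solel embedding theorem and the saturation of the
reduction ideal, which were inputs of the original proof, become
consequences. We also recover the identification with crossed products by
endomorphisms and with the algebras of canonical $C^*$-dynamical systems.
\end{abstract}

\medbreak
\textbf{Keywords:} \emph{$C^*$-correspondence, relative Cuntz-Pimsner algebra,
reduction ideal, Fock module, endomorphism, crossed product}

\medbreak
\textbf{2020 Mathematics Subject Classification:} 46L08, 46L05, 47L65

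\tableofcontents

\section*{Introduction}

To form a crossed product of a unital $C^*$-algebra $A$ by an endomorphism
$\alpha$, relative to an ideal $J$, one adjoins to $A$ an operator $U$ with
$$
UaU^*=\alpha(a),\quad a\in A,\qquad\qquad U^*Ua=a,\quad a\in J.
$$
These relations may destroy a part of $A$. They force $J\cap\ker\alpha$ to
vanish, then the elements of $J$ that $\alpha$ sends into $J\cap\ker\alpha$,
and so on. The same happens in the relative Cuntz-Pimsner algebra $\OO(J,X)$
of a $C^*$-correspondence $X$ over $A$, see \cite{p}, \cite{ms}. Two
questions arise:
\begin{itemize}
\item[(i)] What is the kernel of the canonical map $k_A:A\to\OO(J,X)$?
\item[(ii)] Can it be removed in advance without changing $\OO(J,X)$?
\end{itemize}
Both are answered by the reduction theorem of Kwa\'sniewski and Lebedev
\cite[Thm.~5.4]{KL}, the principal result of that paper on reduction of
relations. The process just described produces ideals
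$J_0\subset J_1\subset\dots$, and the closure $J_\infty$ of their union is the
kernel of $k_A$. Dividing by any of these ideals leaves $\OO(J,X)$ unchanged,
and after dividing by $J_\infty$ the left action is injective on the image of
$J$.

The proof in \cite{KL} starts from the easy inclusion
$J_\infty\subset\ker k_A$ and then calls on three facts. The first is the
description of quotients of $\OO(J,X)$ by Fowler, Muhly and Raeburn
\cite[Thm.~3.1]{fmr}. The second is that $J_\infty$ is \emph{saturated}, which
means that one more step of the process adds nothing to it. The third, applied
to the quotient correspondence, is the embedding theorem of Muhly and Solel
\cite[Prop.~2.21]{ms}: $k_A$ is injective if the left action is injective on
$J$.

The kernel of $k_A$ had been found earlier by Katsura \cite[Sect.~11]{kat2},
as an application of his analysis of gauge-invariant ideals. A version of the
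reduction theorem for $C^*$-precategories is derived from a structure theorem
in \cite[Thm.~6.11]{kw}. Frei \cite{frei} treats kernels and covariance ideals
by passing to the faithful case. The shortest proof of the embedding theorem
known to us is Katsura's \cite[Lem.~4.7, 4.8, Prop.~4.9]{kat1}, condensed by
Kakariadis in \cite{kak}.

Here we compute the kernel in the original correspondence. Let $\phi_n$ be the
left action of $A$ on $X^{\otimes n}$. The argument has two steps:
\begin{itemize}
\item[1)] the ideals $\ker k_A\cap\ker\phi_n$ satisfy the recursion that
defines $J_n$, so
$$
J_n=\ker k_A\cap\ker\phi_n;
$$
\item[2)] hence $\dist(a,J_n)=\|\phi_n(a)\|$ for $a\in\ker k_A$, and the Fock
representation shows that these norms tend to zero.
\end{itemize}
This replaces both the saturation step and the embedding theorem, and the
structure theorem of \cite{fmr} is not needed.

Our contribution is the identity in 1) and its use. Testing injectivity by the
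decay of $\|\phi_n(a)\|$ is an idea taken from Katsura's proof
\cite[Lem.~4.8]{kat1}; such decay also appears in \cite{vis} and \cite{kak2}.
For endomorphisms, explicit formulas for $J_n$ and $J_\infty$ in terms of the
powers $\alpha^n$ are given in \cite[Subsect.~5.3]{KL}, and they are the
closest precursor of 1) that we know.

Section~\ref{s1} fixes the notation and proves the one fact about the Fock
module that we need. The reduction theorem is Theorem~\ref{main} in
Section~\ref{s2}, and its proof is complete at that point.
Section~\ref{s3} derives its consequences for crossed products,
\cite[Prop.~5.12 and Thm.~6.6]{KL}. We define $\OO(J,X)$ by its universal
property, and for completeness Section~\ref{s4} proves the well-known
agreement with the concrete definition used in \cite{KL}. The matrix calculus
and the faithfulness criteria of \cite[Sect.~2, 3]{KL} are a separate theme,
which we neither use nor reprove.

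\section{$C^*$-correspondences, covariance, Fock module}\label{s1}

Ideals are closed and two-sided, homomorphisms preserve the involution, and
$0\in\N$. For Hilbert modules we refer to \cite{lance}.

\subsection{Quotients and representations}

Let $X$ be a \emph{$C^*$-correspondence} over a $C^*$-algebra $A$, that is a
right Hilbert $A$-module with a homomorphism $\phi:A\to\LL(X)$. We do not
assume that $A$ is unital, or that $X$ is full or nondegenerate. The compact
operators $\KK(X)$ are the closed span of the maps
$\Theta_{x,y}:z\mapsto x\langle y,z\rangle$. We put
$J(X):=\phi^{-1}(\KK(X))$, $ax:=\phi(a)x$ and
$$
\langle X,aX\rangle:=\{\langle x,ay\rangle: x,y\in X\},\qquad a\in A.
$$

For an ideal $I$ in $A$ let $XI$ be the closed span of the products $xi$. Then
$y\in XI$ if and only if $\langle x,y\rangle\in I$ for all $x\in X$. Indeed,
$\langle y,y\rangle\in I$ gives $y=\lim ye_\lambda$ for an approximate unit
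$(e_\lambda)$ of $I$, and the other implication is clear. Thus
\begin{equation}\label{XI}
\phi(a)X\subset XI\iff\langle X,aX\rangle\subset I.
\end{equation}
The ideal $I$ is \emph{$X$-invariant} if $\phi(I)X\subset XI$. In this case the
operations of $X$ descend to make $X/XI$ a $C^*$-correspondence over $A/I$
\cite[Lem.~2.1, 2.3]{fmr}. We denote its left action by $\phi_{A/I}$ and both
quotient maps by $q_I$. Adjointable operators preserve $XI$, so there is also
a homomorphism $q_I:\LL(X)\to\LL(X/XI)$, and
\begin{equation}\label{q}
q_I(\Theta_{x,y})=\Theta_{q_I(x),q_I(y)},\qquad
q_I(\phi(a))=\phi_{A/I}(q_I(a)).
\end{equation}
In particular $q_I(J(X))\subset J(X/XI)$.

A \emph{representation} $(\pi,t)$ of $X$ in a $C^*$-algebra $B$ is a
homomorphism $\pi:A\to B$ together with a linear map $t:X\to B$ satisfying
$$
t(x)^*t(y)=\pi(\langle x,y\rangle),\qquad \pi(a)t(x)=t(ax),\qquad
t(x)\pi(a)=t(xa).
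$$
It determines a homomorphism $t^{(1)}:\KK(X)\to B$ with
$t^{(1)}(\Theta_{x,y})=t(x)t(y)^*$ \cite[Lem.~2.2]{kpw}. From now on $J$ is an
ideal of $A$ contained in $J(X)$.

\begin{defn}\label{defO}
A representation $(\pi,t)$ is \emph{covariant on $J$} if
$\pi(a)=t^{(1)}(\phi(a))$ for all $a\in J$. The \emph{relative Cuntz-Pimsner
algebra} $\OO(J,X)$ is the $C^*$-algebra generated by the universal
representation $(k_A,k_X)$ covariant on $J$.
\end{defn}

The universal representation exists because $\pi$ and $t$ are always
contractive. It may be zero.

\subsection{The Fock module}

Let $\FF=\bigoplus_{n\in\N}X^{\otimes n}$, where $X^{\otimes0}=A$, and let
$P_n$ be the projection onto $X^{\otimes n}$. The diagonal left action
$\phi_\infty$ and the creation operators $T(x)\xi=x\otimes\xi$ (with
$T(x)a=xa$ for $a\in X^{\otimes0}$) form a representation of $X$ in $\LL(\FF)$,
due to Pimsner \cite{p}. Let $\TT(X)$ be the $C^*$-algebra it generates. The
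maps
$$
\phi_n(a):=\phi_\infty(a)P_n,\qquad n\in\N,
$$
are homomorphisms, and $\phi_0$ is injective. For $\xi,\eta\in X^{\otimes n}$
we have
$$
\langle T(x)\xi,\phi_{n+1}(a)T(y)\eta\rangle
=\langle\xi,\phi_n(\langle x,ay\rangle)\eta\rangle.
$$
Since the vectors $T(x)\xi$ span a dense subspace of $X^{\otimes(n+1)}$, it
follows that
\begin{equation}\label{rec-phi}
a\in\ker\phi_{n+1}\iff\langle X,aX\rangle\subset\ker\phi_n.
\end{equation}

For $K\in\KK(X)$ the operator $T^{(1)}(K)$ is zero on $X^{\otimes0}$ and equals
$K\otimes1$ on the other summands, as one checks for $K=\Theta_{x,y}$. Hence
\begin{equation}\label{defect}
\phi_\infty(a)-T^{(1)}(\phi(a))=\phi_0(a),\qquad a\in J(X).
\end{equation}
Let $\JJ(J)$ be the ideal of $\TT(X)$ generated by $\phi_0(J)$. Modulo this
ideal $(\phi_\infty,T)$ is covariant on $J$, so we get a homomorphism
$$
\Lambda:\OO(J,X)\to\TT(X)/\JJ(J),\qquad
k_A(a)\mapsto[\phi_\infty(a)],\quad k_X(x)\mapsto[T(x)].
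$$

\begin{lem}\label{fock}
Every $S\in\JJ(J)$ satisfies $S\FF\subset\FF J$ and $\|SP_n\|\to0$. In
particular, if $\phi_\infty(a)$ or $\phi_0(a)$ lies in $\JJ(J)$, then $a\in J$.
\end{lem}
\begin{Proof}
Both properties pass to linear combinations and norm limits. So we may take
$S=V\phi_0(b)W$, where $b\in J$ and $V$, $W$ are possibly empty words in
$\phi_\infty(A)$, $T(X)$ and $T(X)^*$. Then $S\FF\subset\FF J$, because
$\phi_0(b)\FF\subset\FF J$ and $V$ is $A$-linear. Also $SP_n=0$ once $n$
exceeds the length of $W$. For the last assertion apply the operator to
$a^*\in X^{\otimes0}$, which gives $aa^*\in P_0(\FF J)=J$.
\end{Proof}

\section{The reduction ideal and the reduction theorem}\label{s2}

We first identify the kernel of $k_A$. The theorem is then read off from the
definitions.

\subsection{The reduction ideal as a kernel}

\begin{defn}[\cite{kat2}, Sect.~11; \cite{KL}, Def.~5.2]
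Put
\begin{equation}\label{rec-J}
J_0:=\{0\},\qquad J_{n+1}:=\{a\in J:\langle X,aX\rangle\subset J_n\}.
\end{equation}
The \emph{reduction ideal} is $J_\infty:=\overline{\bigcup_{n\in\N}J_n}$.
\end{defn}

By \eqref{XI} the condition in \eqref{rec-J} says that
$\phi(a)X\subset XJ_n$, which is the form used in \cite{KL}. By induction the
$J_n$ form an increasing sequence of ideals. They are therefore $X$-invariant,
and by continuity so is $J_\infty$.

\begin{lem}\label{fixed}
For every $a\in A$,
\begin{equation}\label{rec-N}
a\in\ker k_A\iff a\in J\ \text{ and }\ \langle X,aX\rangle\subset\ker k_A.
\end{equation}
\end{lem}
\begin{Proof}
Let $k_A(a)=0$. Applying $\Lambda$ gives $\phi_\infty(a)\in\JJ(J)$, so $a\in J$
by Lemma~\ref{fock}. Moreover
$k_A(\langle x,ay\rangle)=k_X(x)^*k_A(a)k_X(y)=0$.

The converse is the computation from the proof of \cite[Thm.~5.4]{KL}. From
$k_A(\langle ay,ay\rangle)=0$ we get $k_A(a)k_X(y)=k_X(ay)=0$ for all $y\in X$,
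and so $k_A(a)k_X^{(1)}(\KK(X))=0$. Since $a^*\in J$, covariance gives
$k_A(aa^*)=k_A(a)k_X^{(1)}(\phi(a^*))=0$.
\end{Proof}

\begin{prop}\label{kernel}
We have $J_n=\ker k_A\cap\ker\phi_n$ for all $n\in\N$, and
$J_\infty=\ker k_A$.
\end{prop}
\begin{Proof}
Put $N_n:=\ker k_A\cap\ker\phi_n$. Then $N_0=\{0\}$, and \eqref{rec-phi}
together with \eqref{rec-N} says that
$$
a\in N_{n+1}\iff a\in J\ \text{ and }\ \langle X,aX\rangle\subset N_n.
$$
This is the recursion \eqref{rec-J}. Hence $N_n=J_n$, and in particular
$J_\infty\subset\ker k_A$.

Thus $\phi_n$ induces an injective, hence isometric, homomorphism on
$(\ker k_A)/J_n$. If $a\in\ker k_A$, then $\phi_\infty(a)\in\JJ(J)$, and
Lemma~\ref{fock} gives
$$
\dist(a,J_n)=\|\phi_n(a)\|=\|\phi_\infty(a)P_n\|\longrightarrow0.
$$
So $a\in J_\infty$.
\end{Proof}

\subsection{Reduction of relations}

\begin{thm}[\textbf{Reduction Theorem}, \cite{KL}, Thm.~5.4]\label{main}
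For any $C^*$-correspondence $X$ over $A$ and any ideal $J\subset J(X)$ the
following hold.
\begin{itemize}
\item[i)] For each $n\in\N\cup\{\infty\}$ there is an isomorphism
$$
\OO(J,X)\cong\OO(q_{J_n}(J),X/XJ_n)
$$
sending $k_A(a)$ to $k_{A/J_n}(q_{J_n}(a))$ and $k_X(x)$ to
$k_{X/XJ_n}(q_{J_n}(x))$.
\item[ii)] $\ker\phi_{A/J_\infty}\cap q_{J_\infty}(J)=\{0\}$.
\item[iii)] The maps $k_A$ and $k_X$ induce isomorphisms
$$
A/J_\infty\cong k_A(A),\qquad X/XJ_\infty\cong k_X(X).
$$
\end{itemize}
\end{thm}
\begin{Proof}
i) Write $q=q_{J_n}$. If $(\pi',t')$ is a representation of $X/XJ_n$, then
$(\pi,t):=(\pi'\circ q,t'\circ q)$ is a representation of $X$, and
$t^{(1)}(\phi(a))={t'}^{(1)}(\phi_{A/J_n}(q(a)))$ for $a\in J$ by \eqref{q}.
So $(\pi,t)$ is covariant on $J$ exactly when $(\pi',t')$ is covariant on
$q(J)$. Every representation of $X$ covariant on $J$ arises in this way,
because it vanishes on $J_n\subset\ker k_A$ and hence on $XJ_n$. The two
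algebras thus have the same universal property.

ii) Let $a\in J$ and $\phi_{A/J_\infty}(q_{J_\infty}(a))=0$. By \eqref{XI} we
have $\langle X,aX\rangle\subset J_\infty=\ker k_A$, and \eqref{rec-N} gives
$a\in\ker k_A=J_\infty$.

iii) Let $(\pi',t')$ be the representation of $X/XJ_\infty$ induced by
$(k_A,k_X)$. By Proposition~\ref{kernel} the map $\pi'$ is injective. Hence
$\|t'(\xi)\|^2=\|\pi'(\langle\xi,\xi\rangle)\|=\|\xi\|^2$ for all
$\xi\in X/XJ_\infty$.
\end{Proof}

\medskip
Two known facts follow at once. The first is the embedding theorem
\cite[Prop.~2.21]{ms}; for the second see \cite[Rem.~4.11]{KL}.

\begin{cor}\label{embed}
The map $k_A$ is injective if and only if $J\cap\ker\phi=\{0\}$. For every
$J$,
$$
J=\{a\in J(X):k_A(a)=k_X^{(1)}(\phi(a))\}.
$$
\end{cor}
\begin{Proof}
We have $J_1=J\cap\ker\phi$, and if $J_1=J_0$ then all $J_n$ are zero. This
proves the first claim. If $k_A(a)=k_X^{(1)}(\phi(a))$, then applying $\Lambda$
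and \eqref{defect} gives $\phi_0(a)\in\JJ(J)$, so $a\in J$ by
Lemma~\ref{fock}.
\end{Proof}

\begin{rem}
The proof also describes $J_\infty$ without recursion. It is the largest
$X$-invariant ideal $M\subset J$ such that $\|\phi_n(a)\|\to0$ for all
$a\in M$. Indeed, we have seen that $J_\infty$ is such an ideal. For any such
$M$, \eqref{rec-phi} and induction give $M\cap\ker\phi_n\subset J_n$, whence
$\dist(a,J_n)\le\|\phi_n(a)\|\to0$ for $a\in M$. This extends
\cite[Lem.~5.11]{KL} from endomorphisms to all correspondences. In particular,
$\OO(J,X)=\{0\}$ if and only if $J=A$ and $\|\phi_n(a)\|\to0$ for every
$a\in A$, cf.\ \cite[Prop.~2.2]{stacey}.
\end{rem}

Part ii) of Theorem~\ref{main} is the saturation of $J_\infty$, which is
recorded without proof in \cite[Rem.~5.3]{KL}. It does require an argument,
since it can fail when $J$ does not act by compact operators.

\begin{ex}
Let $A=c_0(\N)\oplus\mathbb C$, let $X$ be the direct sum of two copies of the
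ideal $c_0(\N)$, and put $\phi(f,\lambda)(x,y)=(f(\cdot+1)x,\lambda y)$. Run
\eqref{rec-J} with $J=A\not\subset J(X)$. Then $J_n$ consists of the pairs
$(f,0)$ with $f$ supported in $\{0,\dots,n-1\}$. So $XJ_\infty=X$, and the left
action of $A/J_\infty=\mathbb C$ is zero.
\end{ex}

\section{Crossed products by endomorphisms}\label{s3}

We now deduce the two theorems of \cite{KL} on reduced and canonical systems.
The translations between representations used below are those of
\cite[Prop.~4.13, 6.2]{KL}, and we verify them in full.

\subsection{Reduced systems}

Let $\alpha$ be an endomorphism of a unital $C^*$-algebra $A$. Its
correspondence is $X=\alpha(1)A$, with $\phi(a)x=\alpha(a)x$ and
$\langle x,y\rangle=x^*y$. Here $\phi(a)=\Theta_{\alpha(a),\alpha(1)}$, so
$J(X)=A$ and $\ker\phi=\ker\alpha$. An ideal $I$ is $X$-invariant exactly when
$\alpha(I)\subset I$, and then $X/XI$ is the correspondence of the induced
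endomorphism of $A/I$. For $I=J_\infty$ we denote this endomorphism by
$\alpha_\infty$.

A \emph{representation} $(\pi,U)$ of $(A,\alpha)$ is a unital homomorphism
$\pi:A\to B$ together with $U\in B$ such that $U\pi(a)U^*=\pi(\alpha(a))$ for
all $a\in A$. For a representation $(\pi,t)$ of $X$ we may also take $\pi$
unital, since $\pi(1)$ is a unit of the algebra generated by $\pi(A)$ and
$t(X)$.

\begin{lem}\label{dict}
If $(\pi,U)$ is a representation of $(A,\alpha)$, then
\begin{equation}\label{comm}
U\pi(a)=\pi(\alpha(a))U,\qquad a\in A,
\end{equation}
$U$ is a partial isometry, and $U^*U$ commutes with $\pi(A)$. The formulas
$t(x)=U^*\pi(x)$ and $U=t(\alpha(1))^*$ give a bijection between
representations of $(A,\alpha)$ and unital representations of $X$, under which
$t^{(1)}(\phi(a))=U^*U\pi(a)$.
\end{lem}
\begin{Proof}
Put $D=U\pi(a)-\pi(\alpha(a))U$. Each of the four terms of $DD^*$ equals
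$\pm\pi(\alpha(aa^*))$, and they cancel. This proves \eqref{comm}. Taking $a=1$
gives $U=UU^*U$, and \eqref{comm} with its adjoint gives
$U^*U\pi(a)=U^*\pi(\alpha(a))U=\pi(a)U^*U$.

For $t(x)=U^*\pi(x)$ we obtain $t(x)^*t(y)=\pi(x^*\alpha(1)y)=\pi(x^*y)$,
$\pi(a)t(x)=t(\alpha(a)x)$ and $t(\alpha(1))^*=U$. Conversely, given $(\pi,t)$
put $U=t(\alpha(1))^*$. Then $U^*\pi(x)=t(\alpha(1)x)=t(x)$ and
$U\pi(a)U^*=\pi(\langle\alpha(1),\alpha(a)\rangle)=\pi(\alpha(a))$. Finally,
$t^{(1)}(\phi(a))=t(\alpha(a))t(\alpha(1))^*=U^*\pi(\alpha(a))U=U^*U\pi(a)$.
\end{Proof}

\medskip
Accordingly we call $(\pi,U)$ \emph{covariant on $J$} if $U^*U\pi(a)=\pi(a)$
for all $a\in J$. When $J\cap\ker\alpha=\{0\}$, the \emph{crossed product}
$C^*(A,\alpha,J)$ of \cite[Def.~1.12]{KL} is the universal $C^*$-algebra
generated by a unital copy of $A$ and a partial isometry $u$ with
\begin{equation}\label{cp}
uau^*=\alpha(a),\quad a\in A,\qquad\qquad J=\{a\in A:u^*ua=a\}.
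\end{equation}
The next proof shows in particular that this algebra exists, cf.\
\cite[Thm.~1.11]{KL}.

\begin{thm}[\cite{KL}, Prop.~5.12]\label{crossed}
For every ideal $J$ in $A$ we have
$q_{J_\infty}(J)\cap\ker\alpha_\infty=\{0\}$ and, canonically,
$$
\OO(J,X)\cong\OO(q_{J_\infty}(J),X/XJ_\infty)
\cong C^*(A/J_\infty,\alpha_\infty,q_{J_\infty}(J)).
$$
\end{thm}
\begin{Proof}
By Theorem~\ref{main} only the last isomorphism needs proof, and we may assume
that $J\cap\ker\alpha=\{0\}$. Put $u=k_X(\alpha(1))^*$. By Lemma~\ref{dict},
$(k_A,u)$ generates $\OO(J,X)$ and is universal among the representations of
$(A,\alpha)$ covariant on $J$. These include all that satisfy \eqref{cp}. By
Corollary~\ref{embed}, $k_A$ is injective and $(k_A,u)$ itself satisfies
\eqref{cp}.
\end{Proof}

\subsection{Canonical systems}

The \emph{canonical system} of a triple $(A,\alpha,J)$ is built in two steps
\cite[Def.~6.4]{KL}. First the triple is replaced by
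$(A/J_\infty,\alpha_\infty,q_{J_\infty}(J))$, so that $I:=\ker\alpha$ satisfies
$I\cap J=\{0\}$. Then one puts
$$
A_J:=A/I\oplus A/J,\qquad \alpha_J(a+I,b+J):=\iota(\alpha(a)),
$$
where $\iota(a):=(a+I,a+J)$. Let $p:=(1+I,0)$, a central projection in $A_J$.
Since $\iota$ is injective, $\ker\alpha_J=(1-p)A_J$, and the annihilator of
this ideal is $(\ker\alpha_J)^\bot=pA_J$. Let $X_J$ be the correspondence of
$(A_J,\alpha_J)$.

\begin{thm}[\cite{KL}, Thm.~6.6]
For every ideal $J$ in $A$ there are canonical isomorphisms
$$
\OO(J,X)\cong\OO((\ker\alpha_J)^\bot,X_J)
\cong C^*(A_J,\alpha_J,(\ker\alpha_J)^\bot).
$$
This is the universal algebra generated by a unital copy of $A_J$ and a partial
isometry $u$ such that $ucu^*=\alpha_J(c)$ for $c\in A_J$ and $u^*u\in A_J$.
\end{thm}
\begin{Proof}
By Theorem~\ref{crossed} we may assume $I\cap J=\{0\}$, and the same theorem
gives the second isomorphism. For any representation $(\tpi,U)$ of
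$(A_J,\alpha_J)$, \eqref{comm} yields $U\tpi(1-p)=0$. Hence $(\tpi,U)$ is
covariant on $pA_J$ if and only if $U^*U=\tpi(p)$.

In that case $(\pi,U)$ with $\pi:=\tpi\circ\iota$ is a representation of
$(A,\alpha)$ covariant on $J$, because $\alpha_J\circ\iota=\iota\circ\alpha$
and $\iota(J)\subset pA_J$. Moreover
\begin{equation}\label{ext}
\tpi(a+I,b+J)=U^*U\pi(a)+(1-U^*U)\pi(b).
\end{equation}
Conversely, let $(\pi,U)$ be covariant on $J$. The projection $U^*U$ commutes
with $\pi(A)$, and $U^*U\pi(I)=(1-U^*U)\pi(J)=0$. So \eqref{ext} defines a
unital homomorphism $\tpi$. It satisfies $\tpi\circ\iota=\pi$, $\tpi(p)=U^*U$
and
$$
U\tpi(a+I,b+J)U^*=\pi(\alpha(a))=\tpi(\alpha_J(a+I,b+J)).
$$
These passages are mutually inverse and preserve the generated $C^*$-algebra,
which proves the first isomorphism.

It remains to show that $U^*U=\tpi(e)$ forces $e=p$ when $\tpi$ is injective.
From $U\tpi(1-p)=0$ we get $e=ep$. From
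$\tpi(\alpha_J(1-e))=U(1-U^*U)U^*=0$ we get $p(1-e)=0$. Thus $e=p$.
\end{Proof}

\section{The two definitions of $\OO(J,X)$}\label{s4}

In \cite{ms} and \cite{KL} the algebra $\OO(J,X)$ is introduced as
$\TT(X)/\JJ(J)$. Its agreement with Definition~\ref{defO} is classical, see
\cite{p}, \cite[Thm.~2.19]{ms}, \cite[Prop.~1.3]{fmr}, and was not used above.
We include a proof so that Theorem~\ref{main} is self-contained under either
definition. It combines the familiar device of tensoring with a shift and the
Wold decomposition of Muhly and Solel \cite{ms2}.

\begin{prop}
The homomorphism $\Lambda:\OO(J,X)\to\TT(X)/\JJ(J)$ is an isomorphism.
\end{prop}
\begin{Proof}
Let $\OO(J,X)$ act faithfully on a Hilbert space $H_0$, and let $s$ be the
unilateral shift on $\ell^2(\N)$. Then $\pi(a)=k_A(a)\otimes1$ and
$t(x)=k_X(x)\otimes s$ form a representation of $X$ on
$H=H_0\otimes\ell^2(\N)$. Write $[\,\cdot\,]$ for the closed span. The space
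$E=[t(X)H]^\bot$ is invariant under $\pi(A)$, and $t(X)^*E=0$. Hence for every
$n\ge1$
$$
H=E\oplus[t(X)E]\oplus\dots\oplus[t(X)^{n-1}E]\oplus[t(X)^nH].
$$
The last summand lies in $H_0\otimes s^n\ell^2(\N)$, so
$H=\bigoplus_{n\in\N}[t(X)^nE]$. The formulas
$$
W(a\otimes h)=\pi(a)h,\qquad
W(x_1\otimes\dots\otimes x_n\otimes h)=t(x_1)\cdots t(x_n)h
$$
preserve inner products and define an isometry $W:\FF\otimes_AE\to H$. The
orthogonal complement of its range is $E\ominus[\pi(A)E]$, on which $\pi(A)$,
and therefore $t(X)$, vanishes. Thus
$$
\pi(a)=W(\phi_\infty(a)\otimes1)W^*,\qquad t(x)=W(T(x)\otimes1)W^*,
$$
and $S\mapsto W(S\otimes1)W^*$ is a homomorphism from $\TT(X)$ into the spatial
tensor product $\OO(J,X)\otimes C^*(s)$. Apply the character $s\mapsto1$ to the
second factor. We obtain a homomorphism $\TT(X)\to\OO(J,X)$ with
$\phi_\infty(a)\mapsto k_A(a)$ and $T(x)\mapsto k_X(x)$. By \eqref{defect} it
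vanishes on $\JJ(J)$, and the induced map is inverse to $\Lambda$.
\end{Proof}

\end{document}
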